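\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theoremintro}{Theorem}
\newtheorem{corollaryintro}[theoremintro]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\X}{\mathbb X}
\newcommand{\K}{\mathcal K}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\PS}{\mathrm{PS}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\bd}{\mathbf d}
\newcommand{\by}{\mathbf y}
\newcommand{\bi}{\mathbf i}
\newcommand{\eps}{\epsilon}
\newcommand{\hf}{\tfrac12}

\begin{document}

\title[Weakly spherical representations]{Weakly spherical representations and Arthur packets of classical $p$-adic groups}
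\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An irreducible representation of a $p$-adic group is weakly spherical if some maximal compact subgroup, special or not, fixes a non-zero vector in it. We classify these representations for the symplectic, orthogonal, unitary and quaternionic classical groups. A product formula gives the dimension of the fixed space of every maximal compact subgroup in every irreducible representation.

For symplectic and split odd orthogonal groups we express the classification through enhanced $L$-parameters. We then determine the weakly spherical members of every local Arthur packet, with their characters and the dimensions of their fixed spaces. The theorem of Gurevich and Okada on Lusztig's canonical quotient is a special case, and no longer needs their comparison hypothesis.

The proofs identify adjacency operators of the building with generators of the augmented tridiagonal algebra, and solve the endoscopic character identities in a quotient of the Grothendieck group.
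\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Representations with a vector fixed by a hyperspecial subgroup are classified by their Satake parameters, and the fixed space is a line. A classical group of rank $n$ has $n+1$ conjugacy classes of maximal compact subgroups, and all but two of them have non-commutative Hecke algebras. These subgroups are the stabilizers of vertex lattices.

Gurevich and Okada \cite{GO} showed that the whole family is relevant to Arthur's theory. They call an irreducible representation \emph{weakly spherical} if one of these subgroups fixes a non-zero vector. In the unipotent anti-tempered packets of $\Sp_{2n}$ and $\SO_{2n+1}$, they found that weak sphericity is governed by Lusztig's canonical quotient. They used this to characterize the weak Arthur packets of \cite{CMO}, and asked how far such ramification properties reach at other infinitesimal characters. For $\Sp_{2n}$ their result assumes that the Kazhdan--Lusztig and endoscopic parameterizations agree.

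The decomposition of weak Arthur packets has since been carried over to even orthogonal groups \cite{HLL} and, microlocally, to exceptional groups \cite{CO}. This paper solves the ramification problem itself. We treat all irreducible representations of classical groups, and all Arthur packets of the groups in \cite{GO}.

\subsection{Which representations are weakly spherical?}

Let $F$ be a non-Archimedean local field of characteristic $0$. Let $\D$ be $F$, a quadratic extension of $F$, or the quaternion division algebra, with uniformizer $\varpi$ and residue field of size $q$. Let $G_n$ be the isometry group of a hermitian or skew-hermitian space over $\D$ of Witt index $n$, with a fixed anisotropic kernel. We also allow the split group $\SO_{2n+1}(F)$. The residue characteristic is assumed odd, except for $\Sp_{2n}$ and split $\SO_{2n+1}$, where it is arbitrary.

Let $K_0,\dots,K_n$ be the standard maximal compact subgroups (\S\ref{s:building}), and put
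\[
P_\pi(z)=\sum_{i=0}^n\dim(\pi^{K_i})\,z^i .
\]
The tower $(G_n)$ has an invariant $\gamma>0$, equal to $1$ for $\Sp_{2n}$ and to $q^{-1/2}$ for $\SO_{2n+1}$. It also has a distinguished representation $\sigma_\beta$ of $G_{|\beta|}$ for each $\beta\in\Z$, with $P_{\sigma_\beta}=z^{\max(\beta,0)}$. Both are defined in \S\ref{s:building}.

Let $\chi_x$ be the unramified character of $\D^\times$ with $\chi_x(\varpi^{-1})=x$. A \emph{string} of length $\ell$ is a set
\[
\Sigma(\ell,x)=\{xq^{(1-\ell)/2},\,xq^{(3-\ell)/2},\dots,xq^{(\ell-1)/2}\}.
\]
We write $Z(\Sigma)$ for the character of $\GL_\ell(\D)$ contained in $\chi_{xq^{(1-\ell)/2}}\times\dots\times\chi_{xq^{(\ell-1)/2}}$. For $\ell=2$ the quotient is a twisted Steinberg representation $\St_2(x)$.

Two strings are \emph{linked} if their union is a string different from both. A family $(\Sigma_j)$ is \emph{strongly in general position} if, for $j\ne k$, $\Sigma_j$ is linked to neither $\Sigma_k$ nor $\Sigma_k^{-1}$. Put $\X=\C^\times/(x\sim x^{-1})$. Every finite multiset in $\X$ is the sum of the images of such a family, which is unique up to order and inversion \cite[\S1.4]{IT}.

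A \emph{datum} of rank $n$ is a triple $(\beta,\bd,\by)$, where $\beta\in\Z$ and $\bd,\by$ are finite multisets in $\X$, such that
\[
|\beta|+2|\bd|+|\by|=n,\qquad -\gamma q^\beta\notin\by .
\]

\begin{theoremintro}\label{t:1}
Let $(\beta,\bd,\by)$ be a datum of rank $n$. Write $\bd=\{d_1,\dots,d_k\}$, and let $\Sigma_1,\dots,\Sigma_m$ be the strings of $\by$, of lengths $\ell_1,\dots,\ell_m$.
\begin{enumerate}
\item The representation
\begin{equation}\label{e:ind}
\St_2(d_1)\times\dots\times\St_2(d_k)\times Z(\Sigma_1)\times\dots\times Z(\Sigma_m)\rtimes\sigma_\beta
\end{equation}
has exactly one weakly spherical composition factor $L=L(\beta,\bd,\by)$, counting multiplicity. This defines a bijection from the data of rank $n$ onto the weakly spherical representations of $G_n$.
\item We have
\[
P_L(z)=z^{k+\max(\beta,0)}\prod_{j=1}^m(1+z+\dots+z^{\ell_j}).
\]
\item The graded space $\bigoplus_iL^{K_i}$ is irreducible under the trace maps $L^{K_i}\to L^{K_{i\pm1}}$.
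\end{enumerate}
\end{theoremintro}

Thus the indices $i$ with $L^{K_i}\neq0$ form an interval, and the dimensions along it are symmetric and unimodal. At either end there is a unique fixed line, and it generates all the other fixed vectors. For each $i$, the theorem lists the simple modules of the Hecke algebra of $(G_n,K_i)$ and their dimensions. The case $i=0$, where $\bd=\emptyset$ and $\beta\le0$, is Satake's classification.

\subsection{Langlands parameters}

For the rest of the introduction, $G_n$ is $\Sp_{2n}(F)$ or split $\SO_{2n+1}(F)$. As in \cite{GO}, we take Arthur's classification \cite{Art} as established; see \cite{AGIKMS} for its foundations. We use the Whittaker datum for which $K_0$-spherical representations have trivial character.

Put $\kappa=\chi_{-1}$, and let $S_a$ be the irreducible $a$-dimensional representation of $\mathrm{SL}_2(\C)$. An irreducible summand of a parameter has \emph{good parity} if it is self-dual of the same type as the dual group. We view a character $\eps$ of the component group as a sign function on these summands, listed with multiplicity. It is constant on isomorphic summands and has product $1$.

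An $L$-parameter $\phi$ is \emph{thin} if it is a sum of terms $\chi_x\boxtimes S_a$ with $a\le2$. In other words, $\phi$ is trivial on inertia and its monodromy operator has square zero.

\begin{theoremintro}\label{t:2}
The irreducible representation $\pi(\phi,\eps)$ is weakly spherical if and only if $\phi$ is thin and, in the orthogonal case,
\begin{itemize}
\item $1\boxtimes S_2$ has even multiplicity in $\phi$, and has sign $-1$ if it occurs;
\item $\kappa\boxtimes S_2$ has sign $+1$ if it occurs.
\end{itemize}
Its datum is then found as follows. Write
\begin{equation}\label{e:phi}
\phi=\phi_0\oplus\bigoplus_{x\in\by'}(\chi_x\oplus\chi_x^{-1})\oplus\bigoplus_{x\in\bd}(\chi_x\oplus\chi_x^{-1})\boxtimes S_2,\qquad\phi_0\in\{0,\ 1,\ \kappa\boxtimes S_2\}.
\end{equation}
Let $k\geq0$ be maximal such that $\by'$ contains $-\gamma^{-1}q^j$ for $0\le j<k$. Remove one copy of each of these from $\by'$ to obtain $\by$. Then $\pi(\phi,\eps)=L(\beta,\bd,\by)$, where
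\[
\beta=-\eps(\kappa)k\ \ (\phi_0=1),\qquad\beta=-k\ \ (\phi_0=0),\qquad\beta=k+1\ \ (\phi_0=\kappa\boxtimes S_2).
\]
\end{theoremintro}

\subsection{Weakly spherical constituents of Arthur packets}

Let $\psi=\bigoplus_j\rho_j\boxtimes S_{a_j}\boxtimes S_{b_j}$ be an $A$-parameter whose summands all have good parity. Here $S_{b_j}$ is the factor for Arthur's $\mathrm{SL}_2$. For $\eta=\pm1$, list the summands $\chi_\eta\boxtimes S_1\boxtimes S_\lambda$ by
\[
\lambda^\eta_1\ge\dots\ge\lambda^\eta_r,\qquad r=r^\eta,
\]
and let $\eps^\eta_i$ be the corresponding signs of a character $\eps$. We drop the superscript when $\eta$ is clear.

For $\Sp_{2n}$, the \emph{gaps} are the indices $0\le i<r$, and we put $\eps_0=1$. For $\SO_{2n+1}$, they are the indices $1\le i\le r$, and we put $\lambda_{r+1}=0$ and $\eps_{r+1}=1$. A gap $i$ is \emph{open} if $(-1)^i=-\eta$. A character $\eps$ is \emph{admissible} if
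\begin{itemize}
\item $\eps_i=\eps_{i+1}$ at every gap that is not open;
\item a summand with $a_j=2$ has sign $-1$ when $G_n$ is orthogonal and $\rho_j=1$, and sign $+1$ otherwise.
\end{itemize}

We attach to an admissible $\eps$ a list of integers $\ell\geq0$. For each $\eta$, every open gap $i\ge1$ contributes
\[
\ell=\frac{\lambda_i+\lambda_{i+1}}2\ \text{ if }\eps_i=\eps_{i+1},\qquad\ell=\frac{\lambda_i-\lambda_{i+1}}2-1\ \text{ if }\eps_i\ne\eps_{i+1}.
\]
For $\Sp_{2n}$, each $\eta$ with $r>0$ also contributes $\ell=(\lambda_r-1)/2$.

We also attach an integer $\beta$, using only $\eta=-1$. For $\Sp_{2n}$ put $\beta=-\eps_1(\lambda_1+1)/2$, or $\beta=0$ if $r=0$. For $\SO_{2n+1}$, count the summands $\kappa\boxtimes S_2\boxtimes S_b$ together with the gaps where $\eps_i\neq\eps_{i+1}$. Put $\beta=-\lambda_1/2$ if the total is even, and $\beta=\lambda_1/2+1$ if it is odd.

\begin{theoremintro}\label{t:3}
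The packet $\Pi_\psi$ has no weakly spherical member unless $\rho_j\in\{1,\kappa\}$ and $a_j\le2$ for all $j$. Suppose that this holds. Then $\pi\mapsto\eps_\pi$ is a bijection from the weakly spherical members of $\Pi_\psi$ onto the admissible characters, and
\[
P_\pi(z)=z^{(n+\beta-\sum\ell)/2}\prod_\ell(1+z+\dots+z^\ell).
\]
\end{theoremintro}

The proof gives the datum of each such member, and hence its Langlands parameter.

A general parameter has the form $\psi\oplus\psi'\oplus\psi'^\vee$, with $\psi$ as above and no summand of $\psi'$ of good parity. Its packet consists of the irreducible representations $\tau_{\psi'}\rtimes\pi$ with $\pi\in\Pi_\psi$, where $\tau_{\psi'}$ is a product of Speh representations \cite{Moe,Xu2}. By Lemma \ref{l:prod}, each summand of $\psi'$ multiplies $P_\pi$ by a factor. The factor is $1+z+\dots+z^b$ for $\chi_x\boxtimes S_1\boxtimes S_b$, it is $z^b$ for $\chi_x\boxtimes S_2\boxtimes S_b$, and it is $0$ otherwise. So Theorem \ref{t:3} covers all Arthur packets. By \cite{AM}, it also lists all unitary weakly spherical representations of good parity.

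\begin{corollaryintro}\label{c:4}
Let $\psi$ be an $A$-parameter that is trivial on Deligne's $\mathrm{SL}_2$. Suppose that $W_F$ acts trivially for $\Sp_{2n}$, and by $\kappa$ for $\SO_{2n+1}$. A member of $\Pi_\psi$ is weakly spherical if and only if its character factors through Lusztig's canonical quotient.
\end{corollaryintro}

This is \cite[Theorem 3]{GO}, without the assumption of \cite[\S5.1]{GO} and without a bound on the residue characteristic.

\subsection{Example: triangular partitions}

Take $\psi=\bigoplus_{i=0}^{2k}1\boxtimes S_1\boxtimes S_{2i+1}$, so that $G_n=\Sp_{4k(k+1)}(F)$. By \cite[\S1.5]{GO}, the packet has $2^k$ weakly spherical members. Theorem \ref{t:3} indexes them by the subsets $J\subseteq\{1,\dots,k\}$, with
\[
P_{\pi_J}(z)=\prod_{j\in J}z^{2j}\prod_{j\notin J}(1+z+\dots+z^{4j}).
\]
For $\Sp_8$, the spherical member has a fixed line for each $K_i$. The other member has a fixed line for $K_2$ and no fixed vector for any other $K_i$.

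\subsection{Methods}

Section \ref{s:vertex} computes the adjacency operators of the building on induced representations. The result is a tensor product of evaluation modules for the augmented tridiagonal algebra. An irreducibility theorem of Ito and Terwilliger \cite{IT}, which came from the study of association schemes, then yields Theorem \ref{t:1}. Section \ref{s:llc} deduces Theorem \ref{t:2} by counting.

Section \ref{s:arthur} works modulo the representations that are not weakly spherical. There, averaging the endoscopic identities gives a recursion for Arthur's stable characters, which we solve by products of continuants. The identities turn out to depend on the endoscopic element only through certain partial products of its signs. This accounts for the canonical quotient, without the Green theory used in \cite{GO}.

Several ideas have precedents. Schur dualities between Hecke algebras of type $\widetilde C$ and coideal algebras appear in \cite{CGM,FLL}, and the formulas of \S\ref{s:ps} are a rank one form of them. The Weyl group types that detect weak sphericity \cite[\S6.1]{GO} are Barbasch's relevant types. For spherical representations of split classical groups, he computed their multiplicities by comparison with representations induced from characters \cite{Bar}. Unpublished bounds on the $L$-parameters of weakly spherical representations, obtained with Ciubotaru, are mentioned in \cite[\S1.7]{GO}. The groups of rank two are tabulated in \cite{RS}.

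We do not treat exceptional groups or Gelfand--Kirillov dimensions.

\section{Background}

\subsection{Classical groups and their buildings}\label{s:building}

We give the building of $G_n$ the simplicial structure of type $\widetilde C_n$ defined by self-dual lattice chains \cite{AN}. For $\Sp_{2n}$ and split $\SO_{2n+1}$ it is also described in \cite{IM}, in any residue characteristic. The action of $G_n$ is strongly transitive and preserves types.

The standard apartment is $\mathbb R^n$. Its walls are given by
\[
v_j\pm v_k\in\Z,\qquad v_k\in\Z,\qquad v_k\in\hf+\Z,
\]
and have \emph{parameters} $q$, $q_0$, $q_1$ respectively. This means that a panel in such a wall lies in $q+1$, $q_0+1$ or $q_1+1$ chambers. The value $1$ is allowed for $q_0$ and $q_1$. We put $\gamma=(q_1/q_0)^{1/2}$. For $\Sp_{2n}$ we have $q_0=q_1=q$, and for $\SO_{2n+1}$ we have $q_0=q$ and $q_1=1$.

The vertices of the apartment form $(\hf\Z)^n$. The type of a vertex is the number of its non-integral coordinates. Let $K_i$ be the stabilizer of $(\hf,\dots,\hf,0,\dots,0)$, with $i$ entries $\hf$. These groups represent the conjugacy classes of maximal compact subgroups.

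Put $I=\bigcap K_i$. The Hecke algebra of $(G_n,I)$ has standard generators $T_0,\dots,T_n$, with parameters $q_1,q,\dots,q,q_0$. An $I$-fixed vector is $K_i$-fixed exactly when every $T_j$ with $j\ne i$ acts on it by its parameter.

For $n\ge1$, consider the character of this algebra that sends $T_n$ to $-1$ and the other generators to their parameters. Let $\sigma_n$ be the corresponding irreducible representation. Define $\sigma_{-n}$ in the same way, with $T_0$ in place of $T_n$. Let $\sigma_0$ be the trivial representation of the compact group $G_0$. Then $P_{\sigma_\beta}=z^{\max(\beta,0)}$.

Let $B=MU$ be the minimal parabolic subgroup that fixes the chamber at infinity $v_1\gg\dots\gg v_n\gg0$. We have $M=(\D^\times)^n\times G_0$. The element $\varpi^{-1}$ of the $k$-th factor translates the apartment by $e_k$, and $\delta_B^{1/2}$ takes on it the value
\[
w_k=q^{n-k}(q_0q_1)^{1/2}.
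\]
Every irreducible representation with $I$-fixed vectors embeds in a principal series $\PS(x)=\chi_{x_1}\times\dots\times\chi_{x_n}\rtimes\sigma_0$ \cite{Bor}. It determines the multiset of the $x_k$ in $\X$, which we call its \emph{support}.

\subsection{Vertex spaces}

The \emph{vertex space} of $\pi$ is the graded space $V(\pi)=\bigoplus_i\pi^{K_i}$. It carries normalized trace maps $E_\pm$ of degree $\pm1$. Their components with values in $\pi^{K_i}$ are
\[
E_+=q_1^{-1/2}q^{1-i}\sum_{g\in K_i/K_i\cap K_{i-1}}\pi(g),\qquad
E_-=q_0^{-1/2}q^{1+i-n}\sum_{g\in K_i/K_i\cap K_{i+1}}\pi(g).
\]
The functor $V$ is exact.

For a representation $\tau$ of $\GL_m(\D)$, put $V(\tau)=\bigoplus_{j=0}^m\tau^{J_j}$, where $J_j$ is the parahoric subgroup with blocks $(j,m-j)$. Define $P_\tau$ accordingly.

\begin{lemma}\label{l:prod}
As graded spaces, $V(\tau\rtimes\pi)=V(\tau)\otimes V(\pi)$ and $V(\tau\times\tau')=V(\tau)\otimes V(\tau')$. Moreover $P_{Z(\Sigma)}=1+z+\dots+z^{|\Sigma|}$ and $P_{\St_2(x)}=z$. Every twisted Steinberg representation of $\GL_m(\D)$ with $m\ge3$ has $P=0$.
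\end{lemma}

\begin{proof}
Consider the parabolic subgroup with Levi factor $\GL_m(\D)\times G_{n-m}$. Its orbits on the vertices of type $i$ are indexed by the number $j$ of non-integral entries among the first $m$ coordinates. The stabilizer of such a vertex has image conjugate to $J_j\times K_{i-j}$ in the Levi factor. Mackey's formula gives the first identity, and the second is proved in the same way. The Steinberg representation has fixed vectors under no parahoric subgroup larger than the Iwahori subgroup. This gives the last two claims.
\end{proof}

Let $\K$ be the direct sum of the Grothendieck groups of the $G_n$, modulo the irreducible representations that are not weakly spherical. It is free on the weakly spherical representations. By Lemma \ref{l:prod}, parabolic induction acts on $\K$. Let $Y_x$ and $D_x$ be induction by $\chi_x$ and by $\St_2(x)$. These operators commute, and depend only on the class of $x$ in $\X$.

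In the Grothendieck group, $Z(\Sigma)$ is an alternating sum over the subdivisions of $\Sigma$ into strings. The terms are the corresponding products of Steinberg representations \cite{Bor,Zel}. Pieces of length at least $3$ act by zero on $\K$. Hence $Z(\Sigma)$ acts by the continuant
\begin{equation}\label{e:cont}
T(\Sigma)=\sum\ \prod_{\{x\}}Y_x\prod_{\Sigma(2,x)}(-D_x),
\end{equation}
where the sum is over the tilings of $\Sigma$ by strings of length $1$ and $2$.

\subsection{The theorem of Ito and Terwilliger}

Write
\[
[m]=\frac{q^{m/2}-q^{-m/2}}{q^{1/2}-q^{-1/2}},\qquad\langle u\rangle=u^{1/2}+u^{-1/2}.
\]
Let $t>0$, and let $\Sigma_j=\Sigma(\ell_j,x_j)$ be strings, with a square root chosen for each $x_j$. We define a graded space $M_t(\Sigma_1,\dots,\Sigma_m)$. It has a basis $\xi_\bi$, where $0\le i_j\le\ell_j$, and $\xi_\bi$ has degree $\sum i_j$. It carries the operators
\begin{equation}\label{e:M}
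\begin{aligned}
E_+\xi_\bi&=\sum_j[i_j+1]\,\langle\theta_j/x_j\rangle\,\xi_{\bi+e_j},\\
E_-\xi_\bi&=\sum_j[\ell_j-i_j+1]\,\langle q^{-1}\theta_jx_j\rangle\,\xi_{\bi-e_j},
\end{aligned}
\qquad\theta_j=t\,q^{\,i_j-\frac{\ell_j-1}2+\sum_{k>j}(2i_k-\ell_k)}.
\end{equation}
Basis vectors with an index out of range are zero.

\begin{theorem}[{\cite[\S1.4]{IT}}]\label{t:IT}
Suppose that the $\Sigma_j$ are strongly in general position and that none contains $-t$ or $-t^{-1}$. Then $M_t(\Sigma_1,\dots,\Sigma_m)$ has no proper non-zero graded subspace stable under $E_\pm$. For fixed $t$, its isomorphism class determines the strings up to order and inversion.
\end{theorem}

Here is the dictionary with \cite{IT}. Their quantum parameter is $v=q^{1/2}$, and we use their algebra of the first kind, with $s^2=t$. It maps to the quantum loop algebra of $\mathfrak{sl}_2$. Up to a scalar, its three generators go to
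\[
se_0^++s^{-1}e_1^-k_1,\qquad se_0^-k_0+s^{-1}e_1^+,\qquad sk_0 .
\]
On the evaluation module $V(\ell,x^{-1})$, the first two act by
\[
\xi_i\mapsto[i+1](sx^{-1}v+s^{-1}v^{\ell-2i})\,\xi_{i+1},\qquad\xi_{i+1}\mapsto[\ell-i](sxv^{2i+1-\ell}+s^{-1})\,\xi_i .
\]
After a rescaling of the basis, these are $E_+$ and $vE_-$ for one string. The coproduct multiplies $s$ by the eigenvalue of $k_0$ on the preceding tensor factors. So \eqref{e:M} is their module $V(\ell_m,x_m^{-1})\otimes\dots\otimes V(\ell_1,x_1^{-1})$.

\section{Vertex spaces of induced representations}\label{s:vertex}

\subsection{Adjacency operators}\label{s:ps}

\begin{lemma}\label{l:ps}
We have $V(\PS(x))\cong M_\gamma(\{x_1\},\dots,\{x_n\})$.
\end{lemma}

\begin{proof}
A vector in $\PS(x)^{K_i}$ is a $U$-invariant function $f$ on the vertices of type $i$. Restriction to the apartment identifies these vectors with the functions that satisfy $f(v+e_k)=x_kw_kf(v)$. Hence
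\[
f(v)=h(c)\prod_k(x_kw_k)^{v_k},\qquad c=2v\bmod2\in\{0,1\}^n,
\]
for an arbitrary function $h$ on the $c$ with $\sum c_k=i$. Let $\xi_c$ correspond to the indicator function of $c$.

The unnormalized trace maps sum $f$ over the neighbours of $v$ of a given type. Each such neighbour is $U$-conjugate to some $v'=v\pm\hf e_k$. The neighbours conjugate to $v'$ form a Schubert cell in the link of $v$. Their number is the product of the parameters of the walls through $v$ that strictly separate $v'$ from the chamber at infinity.

Let $r$ and $r'$ count the indices $j<k$ and $j>k$ with $c_j=c_k$. The number of neighbours is then $q^r$ for $v+\hf e_k$, and $q_{c_k}q^{r+2r'}$ for $v-\hf e_k$. So the index $k$ contributes the value of $h$ at $c$ with $c_k$ changed, multiplied by
\[
q^r(x_kw_k)^{1/2}+q_{c_k}q^{r+2r'}(x_kw_k)^{-1/2}=q_{c_k}^{1/2}q^{r+r'}\Big\langle\frac{x_kw_k}{q_{c_k}q^{2r'}}\Big\rangle .
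\]
The factor $q_{c_k}^{1/2}q^{r+r'}$ is removed by the normalization of $E_\pm$. Put $t_k=\gamma q^{\sum_{j>k}(2c_j-1)}$. The bracket equals $\langle x_k/t_k\rangle$ if $c_k=1$, and $\langle x_kt_k\rangle$ if $c_k=0$. Therefore
\begin{equation}\label{e:E}
(E_+h)(c)=\sum_{c_k=1}\langle x_k/t_k\rangle\,h(c-e_k),\qquad(E_-h)(c)=\sum_{c_k=0}\langle x_kt_k\rangle\,h(c+e_k).
\end{equation}
This is \eqref{e:M} for strings of length one.
\end{proof}

Put $\nu_\beta=-\gamma q^\beta$. Embed $\sigma_n$ in a principal series. Its vertex space is the line through $\xi_{1\dots1}$, which must be killed by $E_-$. This determines the principal series, by \eqref{e:E}. The same applies to $\sigma_{-n}$, with $\xi_{0\dots0}$ and $E_+$. We obtain
\begin{equation}\label{e:sigma}
\sigma_n\subseteq\PS(\nu_{n-1}^{-1},\dots,\nu_1^{-1},\nu_0^{-1}),\qquad\sigma_{-n}\subseteq\PS(\nu_{1-n},\dots,\nu_{-1},\nu_0).
\end{equation}

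\begin{proposition}\label{p:vertex}
For any $\beta$, any $d_j$ and any strings $\Sigma_j$, the vertex space of \eqref{e:ind} is $M_{\gamma q^\beta}(\Sigma_1,\dots,\Sigma_m)$, with degrees shifted by $k+\max(\beta,0)$.
\end{proposition}

\begin{proof}
First let $k=0$, so that \eqref{e:ind} is a subrepresentation of a principal series. By Lemma \ref{l:prod}, its vertex space is the tensor product of the vertex spaces of its factors.

The factor $\sigma_\beta$ forces the last $|\beta|$ entries of $c$ to be all $1$ if $\beta>0$, and all $0$ if $\beta<0$. The corresponding terms of \eqref{e:E} vanish on such functions. In the other terms, $\gamma$ is replaced by $\gamma q^\beta$.

Now consider a block of coordinates belonging to $\Sigma(\ell,x)$. The product $x_kw_k$ is constant on the block, and we choose one square root for it. Permutation matrices act trivially on $Z(\Sigma)$, so $h$ is symmetric in the block. All symmetric functions occur, by comparing dimensions. As basis we take the indicator functions of having $i$ entries $1$ in the block.

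Let $t$ be the value of $t_k$ at the last coordinate of the block. Suppose that the block of $c$ has $i+1$ entries $1$. Their coefficients in $E_+$ add up to
\[
\sum_{r'=0}^{i}\big\langle xt^{-1}q^{\frac{\ell-1}2-2r'}\big\rangle=[i+1]\big\langle tx^{-1}q^{i-\frac{\ell-1}2}\big\rangle .
\]
If the block has $\ell-i$ entries $0$, their coefficients in $E_-$ add up to
\[
\sum_{r'=0}^{\ell-i-1}\big\langle xtq^{\frac{\ell-1}2-2r'}\big\rangle=[\ell-i]\big\langle txq^{i-\frac{\ell-1}2}\big\rangle .
\]
This gives \eqref{e:M}.

Finally, a factor $\St_2(d_j)$ corresponds to a block of two coordinates, taken modulo symmetric functions. This quotient is a line in degree $1$. The terms of \eqref{e:E} from that block vanish on it. The terms from the blocks of the strings do not depend on earlier coordinates. So each such factor only shifts degrees by $1$.
\end{proof}

\subsection{A boundary relation}

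\begin{lemma}\label{l:bdry}
In $\K$ we have $Y_{\nu_0}\sigma_0=\sigma_1+\sigma_{-1}$. For $\beta\neq0$ of sign $e$, we have
\[
Y_{\nu_\beta}\sigma_\beta=\sigma_{\beta+e}+D_{\nu_\beta q^{-e/2}}\,\sigma_{\beta-e}.
\]
\end{lemma}

\begin{proof}
The first identity follows from \eqref{e:sigma}, since the left side has $P=1+z$.

Let $\beta>0$ and $x=\nu_\beta^{-1}$. The representations in \eqref{e:sigma} are generated by their vertex lines. Hence, inside one principal series,
\[
\sigma_{\beta+1}\subseteq\chi_x\rtimes\sigma_\beta\subseteq\chi_x\times\chi_{qx}\rtimes\sigma_{\beta-1}.
\]
Record only the first two entries of $c$. The vertex space of the middle term has the basis $\xi_{01},\xi_{11}$, and $\xi_{11}$ spans $V(\sigma_{\beta+1})$.

Map the last term onto $\St_2(q^{1/2}x)\rtimes\sigma_{\beta-1}$. This kills $\xi_{11}$. It sends the non-symmetric vector $\xi_{01}$ to a basis of the vertex space of the quotient. The identity follows. For $\beta<0$, take $x=\nu_\beta$ and exchange the entries $0$ and $1$.
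\end{proof}

\subsection{Proof of Theorem \ref{t:1}}\label{s:pf1}

For a datum, Proposition \ref{p:vertex} and Theorem \ref{t:IT} show that the vertex space of \eqref{e:ind} is irreducible. Since $V$ is exact, there is exactly one weakly spherical composition factor $L$, and it has the same vertex space. This also proves (2) and (3).

The representation $L$ determines its datum. The lowest and highest degrees of $V(L)$ add up to $n+\beta$, which gives $\beta$. Theorem \ref{t:IT} then gives $\by$. The rest of the support is the sum of the strings $\Sigma(2,d)$ for $d\in\bd$. It determines $\bd$, by removing an outermost pair and using induction.

For surjectivity, we show that every class
\[
\prod_{x\in\by}Y_x\prod_{x\in\bd}D_x\ \sigma_\beta
\]
is a combination of representations attached to data. We use induction on $|\by|$. If $\nu_\beta\in\by$, Lemma \ref{l:bdry} lowers $|\by|$. Otherwise $(\beta,\bd,\by)$ is a datum. By \eqref{e:cont}, the class then differs from $L(\beta,\bd,\by)$ by terms with smaller $|\by|$ and larger $|\bd|$.

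In particular this applies to the principal series. Every weakly spherical representation occurs in a principal series, so each is attached to a datum.\qed

\section{Langlands reciprocity}\label{s:llc}

From now on $G_n$ is $\Sp_{2n}(F)$ or split $\SO_{2n+1}(F)$. Let $I(\phi,\eps)$ be the standard module with Langlands quotient $\pi(\phi,\eps)$.

\subsection{Tempered representations}

We use two known facts. The first is from \cite[\S\S1.5, 2.4]{Art}, and the second from \cite[Theorem 3.3 and \S\S7--8]{Xu1}, following M\oe glin.

\begin{itemize}
\item[(L1)] Let $\phi=\phi_1\oplus\phi'\oplus\phi_1^\vee$ be tempered. Then $\tau_{\phi_1}\rtimes\pi(\phi',\eps')$ is the direct sum of the $\pi(\phi,\eps)$ with $\eps$ extending $\eps'$. The representation $\pi(\phi,1)$ is generic.
\item[(L2)] Let $\pi=\pi(\phi,\eps)$ be a discrete series that is not supercuspidal. Then some summand $\rho\boxtimes S_a$ of $\phi$ satisfies one of the two conditions below. Each condition gives an embedding $\pi\subseteq\delta\rtimes\pi'$, with $\pi'$ a discrete series.
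\begin{enumerate}
\item[(i)] $a\ge3$ and $\rho\boxtimes S_{a-2}\not\subseteq\phi$. Here $\delta=\rho|\cdot|^{(a-1)/2}$, and the parameter of $\pi'$ has $S_{a-2}$ in place of $S_a$.
\item[(ii)] $a\geq2$, and $\rho\boxtimes S_{a-2}$ occurs with the same sign as $\rho\boxtimes S_a$. For $a=2$ this means that the sign is $+1$. Here $\delta$ is a twisted Steinberg representation built from $a-1$ twists of $\rho$, and both summands are deleted from the parameter.
\end{enumerate}
\end{itemize}

For $\SO_3$, \eqref{e:sigma} shows that $\sigma_1$ is the twisted Steinberg representation with parameter $\kappa\boxtimes S_2$. For $\Sp_2$, we have $\pi(1\oplus\kappa\oplus\kappa,\eps)=\sigma_{-\eps(\kappa)}$, by the choice of Whittaker datum.

\begin{lemma}\label{l:ds}
The only weakly spherical discrete series are $\sigma_0$ and, in the orthogonal case, $\sigma_1$.
\end{lemma}

\begin{proof}
Let $\pi$ be one, of rank $n\geq1$. It is not supercuspidal, so (L2) applies. By Lemma \ref{l:prod}, $\pi'$ is weakly spherical, and $\delta$ is of the form $\chi_x$ or $\St_2(x)$. By induction on $n$, the following cases remain besides $\sigma_1$.

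\emph{The Steinberg representation of $\Sp_2$ or $\SO_3$.} The principal series containing it has $P=1+z$. The trivial representation accounts for all of this.

\emph{The parameter $\kappa\boxtimes S_4$.} This is a twisted Steinberg representation of $\SO_5$, on which $T_1$ and $T_2$ act by $-1$. So it has no $K_i$-fixed vector.

\emph{The parameter $(1\oplus\kappa)\boxtimes S_2$ with trivial signs.} Apply (ii) with $\rho=\kappa$. Then $\pi'$ is the Steinberg representation of $\SO_3$, which has been excluded.

\emph{The parameter $1\oplus\kappa\oplus(\kappa\boxtimes S_3)$, with equal signs on the last two summands.} There are two such representations, and they are the two non-supercuspidal members of the packet. The Aubert duals of $\sigma_{\pm2}$ have the single exponent $(-q,-1)$, by \eqref{e:sigma}. They are square-integrable by Casselman's criterion, so they are these two representations. On each of them, two of the generators $T_j$ act by $-1$.
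\end{proof}

Call $(\phi,\eps)$ \emph{visible} if it satisfies the conditions of Theorem \ref{t:2}.

\begin{proposition}\label{p:std}
If $(\phi,\eps)$ is not visible, then $I(\phi,\eps)=0$ in $\K$. Otherwise write $\phi$ as in \eqref{e:phi}, and put $\mathfrak m=\prod_{\by'}Y_x\prod_{\bd}D_x$. Then, in $\K$,
\[
I(\phi,\eps)=\begin{cases}
(\mathfrak m/Y_{-1})\,\sigma_{-\eps(\kappa)}&\text{if $G_n$ is symplectic and }\kappa\subseteq\phi,\\
\mathfrak m\,\sigma_1&\text{if }\phi_0=\kappa\boxtimes S_2,\\
\mathfrak m\,\sigma_0&\text{otherwise.}
\end{cases}
\]
\end{proposition}

\begin{proof}
By (L1), the sum $\sum_\eps I(\phi,\eps)$ is induced from essentially square-integrable representations of general linear groups and the sum of a discrete packet. We apply Lemmas \ref{l:prod} and \ref{l:ds}. The sum vanishes in $\K$ unless $\phi$ has the form \eqref{e:phi}. In that case it equals $\mathfrak m\sigma_1$ or $\mathfrak m\sigma_0$, according to $\phi_0$. For $\Sp_{2n}$ the result now follows from (L1).

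For $\SO_{2n+1}$ it remains to show that the signs which are not visible contribute nothing. Write $\St_2(\eta)\rtimes\sigma_0=\pi_\eta^+\oplus\pi_\eta^-$, with $\pi_\eta^+$ generic. The sum has $P=z$, so exactly one summand is weakly spherical. Let $\St^\eta$ be the representation of $\SO_3$ with parameter $\chi_\eta\boxtimes S_2$. Then $\chi_{\eta q^{1/2}}\rtimes\St^\eta$ contains $\pi_\eta^+$ and does not contain $\pi_\eta^-$ \cite[\S2.2, group VI]{RS}.

For $\eta=1$, this induced representation is zero in $\K$. So $\pi_1^+$ is not weakly spherical. For $\eta=-1$, its class is $\sigma_2+D_{-1}\sigma_0$, by Lemma \ref{l:bdry}. So it contains the weakly spherical summand, and $\pi_{-1}^-$ is not weakly spherical.

Suppose that $\phi_0=0$ and that $\eps$ is not visible. By (L1), the tempered part of $I(\phi,\eps)$ lies in a representation induced from $\pi_1^+$ or $\pi_{-1}^-$. Suppose that $\phi_0\ne0$. Then $\kappa\boxtimes S_2$ has sign $+1$, since the product of all signs is $1$. If $\eps$ is not visible, it is therefore trivial and $1\boxtimes S_2$ occurs. The tempered part is then the unique generic constituent of its principal series, so it occurs in a representation induced from $\pi_1^+$. In both cases the class of $I(\phi,\eps)$ vanishes.
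\end{proof}

\subsection{Proof of Theorem \ref{t:2}}

The recipe in the theorem is a bijection from visible pairs to data. Its inverse returns to $\by$ the elements that were removed, and reads $\phi_0$ and $\eps$ from the sign of $\beta$.

Define the \emph{height} of a triple $(\beta,\bd,\by)$ to be $2|\bd|$, plus $1$ if $G_n$ is orthogonal and $\beta>0$. The reductions in \S\ref{s:pf1} never lower the height. Apply them to the formula of Proposition \ref{p:std}. Lemma \ref{l:bdry} absorbs the elements $-\gamma^{-1}q^j$, $j<k$, into $\sigma_\beta$, up to terms of greater height. Thus
\begin{equation}\label{e:tri}
I(\phi,\eps)=L(\beta,\bd,\by)+(\text{terms of greater height}),
\end{equation}
where $(\beta,\bd,\by)$ is the datum of $(\phi,\eps)$.

Fix the support. By Proposition \ref{p:std}, every weakly spherical representation is $\pi(\phi,\eps)$ for a visible pair. By Theorem \ref{t:1}, the number of weakly spherical representations equals the finite number of visible pairs. So every visible pair gives a weakly spherical representation.

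We now have two bijections from visible pairs to data: the recipe, and the datum of $\pi(\phi,\eps)$. By \eqref{e:tri}, the second either agrees with the first or has greater height. The two have the same total height, so they agree.\qed

By \eqref{e:tri}, the visible standard modules form a basis of $\K$.

\section{Arthur theory}\label{s:arthur}

\subsection{Twisted characters}

Let $\phi$ be a self-dual parameter of $\GL_N(F)$. Let $\widetilde I(\phi)$ be the twisted character of its standard module, for the pinned involution $\theta$ and the Whittaker normalization. Following \cite[\S2.2]{Art}, expand the twisted character attached to a self-dual $A$-parameter $\psi$ as
\[
\widetilde\tau_\psi=\sum_\phi n(\psi,\phi)\,\widetilde I(\phi),\qquad n(\psi,\phi_\psi)=1 .
\]
Only parameters obtained from $\phi_\psi$ by Zelevinsky's elementary operations occur \cite{Zel}. These operations never shorten the longest segment. So the standard modules with non-thin parameter have the same span as the irreducible representations with non-thin parameter. The same holds for twisted characters.

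Introduce a symbol $e_\phi$ for each thin self-dual $\phi$, with $e_\phi e_{\phi'}=e_{\phi\oplus\phi'}$. We identify $Y_x$ and $D_x$ with the symbols of $\chi_x\oplus\chi_x^{-1}$ and $(\chi_x\oplus\chi_x^{-1})\boxtimes S_2$. For $\eta=\pm1$, let $y_\eta$ and $d_\eta$ be the symbols of $\chi_\eta$ and $\chi_\eta\boxtimes S_2$. Thus $y_\eta^2=Y_\eta$ and $d_\eta^2=D_\eta$. Put
\[
S(\psi)=\sum_{\phi\text{ thin}}n(\psi,\phi)\,e_\phi .
\]
This vanishes unless $\phi_\psi$ is thin. It is compatible with twisting by $\kappa$.

\begin{lemma}\label{l:tw}
\begin{enumerate}
\item If $W_F$ acts trivially on $\psi_1$ and by $\kappa$ on $\psi_{-1}$, then $S(\psi_1\oplus\psi_{-1})=S(\psi_1)S(\psi_{-1})$.
\item Let $b'\in\{0,1\}$ have the parity of $b$. Put $\psi=\psi_0\oplus(\chi_\eta\boxtimes S_2\boxtimes S_b)$, and define $\psi'$ in the same way with $b'$. Then
\[
S(\psi)=S(\psi')\prod_jD_{\eta q^j},\qquad j=\tfrac{b'+1}2,\tfrac{b'+3}2,\dots,\tfrac{b-1}2 .
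\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\pi_1$ and $\pi_{-1}$ be representations of finite length, supported on characters $\chi_x$ with $x>0$ and with $x<0$ respectively. The standard intertwining operator $\pi_{-1}\times\pi_1\to\pi_1\times\pi_{-1}$ is regular, bijective, and natural in both factors.

We have $(\pi_1\times\pi_{-1})^\theta=\pi_{-1}^\theta\times\pi_1^\theta$. So isomorphisms $\pi_\eta\cong\pi_\eta^\theta$, combined with this operator, give an action of $\theta$ on the product. Passing to socle filtrations shows that its twisted character depends bilinearly on those of the factors. Denote this product of twisted characters by $*$.

The operator multiplies Whittaker functionals by a local coefficient. By multiplicativity \cite{Sha}, this coefficient depends only on the two cuspidal supports. For fixed supports there is thus one constant $c\neq0$ with
\[
\widetilde I(\phi_1)*\widetilde I(\phi_{-1})=c\,\widetilde I(\phi_1\oplus\phi_{-1}).
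\]
Also $\widetilde\tau_{\psi_1}*\widetilde\tau_{\psi_{-1}}=c'\,\widetilde\tau_{\psi_1\oplus\psi_{-1}}$ for some $c'$, since the product is irreducible. Comparing leading coefficients gives $c=c'$, and the claim follows.

(2) Let $\tau$ be the product of the $\St_2(\eta q^j)$. Consider Tadi\'c's determinantal formula \cite{Tad} for the Speh representation of $\chi_\eta\boxtimes S_2\boxtimes S_b$. Every term except the diagonal one contains a segment of length at least $3$. So $\tau_\psi$ is the only thin composition factor of $\tau\times\tau_{\psi'}\times\tau^\theta$, and it has multiplicity one.

The twisted character of this induced representation is therefore a multiple of $\widetilde\tau_\psi$, modulo non-thin terms. It also equals $\sum_\phi n(\psi',\phi)\,\widetilde I(\phi_\tau\oplus\phi\oplus\phi_\tau^\vee)$, because induction from a $\theta$-stable parabolic subgroup respects the Whittaker normalization. The coefficient of $\widetilde I(\phi_\psi)$ shows that the multiple is $1$.
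\end{proof}

\subsection{The endoscopic identities}

Let $\psi$ be a parameter of $G_n$ of good parity. Let $s$ assign a sign to each of its summands, giving a decomposition $\psi=\psi^+\oplus\psi^-$. Let $s_\psi$ assign the sign $(-1)^{b_j-1}$ to the $j$-th summand. Put
\[
\Theta_\psi(s)=\sum_{\pi\in\Pi_\psi}\eps_\pi(s_\psi s)\,\pi\in\K .
\]

By \cite[Theorem 2.2.1]{Art}, $\Theta_\psi(s)$ is the transfer of the stable character of $\psi^+\times\psi^-$. For $\Sp_{2n}$ one first replaces $s$ by $-s$ if needed, and twists the odd-dimensional factor by its determinant. Neither step affects the formulas below.

The stable characters expand into stable standard characters with the coefficients $n(\psi^\pm,\phi^\pm)$ \cite[\S2.2]{Art}. The transfer of the stable standard character of $\phi^+\times\phi^-$ is $\sum_\eps\eps(s)I(\phi,\eps)$, where $\phi=\phi^+\oplus\phi^-$. Denote the class of this sum by $\ev(e_{\phi^+}\otimes e_{\phi^-})$. Non-thin terms vanish in $\K$, so
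\begin{equation}\label{e:endo}
\Theta_\psi(s)=\ev\big(S(\psi^+)\otimes S(\psi^-)\big).
\end{equation}

Proposition \ref{p:std} computes $\ev$. For $\Sp_{2n}$, put $\omega=\sigma_{-1}-\sigma_1$. Then
\begin{equation}\label{e:evSp}
\ev(e_{\phi^+}\otimes e_{\phi^-})=\begin{cases}y_1^{-1}e_\phi\,\sigma_0&\text{if $\kappa$ has even multiplicity in }\phi^-,\\ y_1^{-1}y_{-1}^{-2}e_\phi\,\omega&\text{otherwise.}\end{cases}
\end{equation}
For $\SO_{2n+1}$, define $d_{-1}\sigma_0=\sigma_1$. Then
\begin{equation}\label{e:evSO}
\ev(f\otimes g)=\big(f\cdot g|_{d_1\mapsto-d_1}\big)_{\mathrm{even}}\ \sigma_0 ,
\end{equation}
where only the terms of even degree in $d_1$ are kept.

The visible standard modules form a basis of $\K$. Hence $f\mapsto f\sigma_0$ is injective on polynomials in the $Y_x$ and $D_x$. In the orthogonal case it remains injective when $d_{-1}$ is adjoined.

\subsection{Continuants}

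Fix $\eta$. Write $y=y_\eta$, $d=d_\eta$, $Y(j)=Y_{\eta q^j}$ and $D(j)=D_{\eta q^j}$. Let $T[a,c]$ be the continuant \eqref{e:cont} of the string $\{\eta q^a,\dots,\eta q^c\}$. Put $T[a,a-1]=1$ and $T[a,a-2]=0$. For $c\geq a$ we have
\begin{equation}\label{e:rec}
T[a,c]=Y(c)\,T[a,c-1]-D(c-\hf)\,T[a,c-2].
\end{equation}
For an integer $\lambda=2\alpha+1\geq0$, define
\[
\begin{aligned}
U^+_\lambda&=y\,T[1,\alpha],\qquad U^-_\lambda=y\,T[1,\alpha]-2y^{-1}D(\hf)\,T[2,\alpha]&&(\lambda\text{ odd}),\\
U^\pm_\lambda&=T[\hf,\alpha]\pm d\,T[\tfrac32,\alpha]&&(\lambda\text{ even}).
\end{aligned}
\]
In particular $U_0^\pm=1$.

\begin{lemma}\label{l:AB}
Let $\lambda=2\alpha+1\ge\lambda'=2\alpha'+1$ have the same parity. Then $U^\pm_\lambda U^\mp_{\lambda'}=A\pm B$, where
\[
A=T[-\alpha',\alpha],\qquad B=e_{\phi'}\,T[\alpha'+2,\alpha],
\]
and $\phi'$ is the $L$-parameter of $\chi_\eta\boxtimes S_2\boxtimes S_{\lambda'+1}$.
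\end{lemma}

\begin{proof}
Let $(a,g)=(1,D(\hf))$ in the odd case and $(a,g)=(\hf,d)$ in the even case. Put $T_c=T[a,c]$ and $T'_c=T[a+1,c]$. Sort the tilings of $[-\alpha',\alpha]$ by their form at the origin. In the two cases this gives
\[
A=y^2T_\alpha T_{\alpha'}-g(T_\alpha T'_{\alpha'}+T'_\alpha T_{\alpha'}),\qquad A=T_\alpha T_{\alpha'}-g^2T'_\alpha T'_{\alpha'} .
\]
In both cases, $U^\pm_\lambda U^\mp_{\lambda'}=A\pm gW$ with $W=T'_\alpha T_{\alpha'}-T_\alpha T'_{\alpha'}$.

As a function of $\alpha$, $W$ satisfies \eqref{e:rec} and vanishes at $\alpha'$. Its value at $\alpha'+1$ is $D(a+\hf)D(a+\frac32)\cdots D(\alpha'+\hf)$, by \eqref{e:rec} and induction on $\alpha'$. Multiplied by $g$, this product is $e_{\phi'}$. So $gW=B$.
\end{proof}

Take $\eta=-1$. Lemma \ref{l:bdry} says that the $\sigma_\beta$ also satisfy \eqref{e:rec}. Comparing the first two values, we obtain
\begin{align}
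\sigma_{-\alpha-1}+\sigma_{\alpha+1}&=yU^-_\lambda\sigma_0,&\sigma_{-\alpha-1}-\sigma_{\alpha+1}&=T[1,\alpha]\,\omega&&(\Sp_{2n}),\label{e:bSp}\\
\sigma_{-\lambda/2}&=U^-_\lambda\sigma_0,&\sigma_{\lambda/2+1}&=dU^-_\lambda\sigma_0&&(\SO_{2n+1}).\label{e:bSO}
\end{align}

We can now write down a candidate for $S(\psi)$. Let $\psi$ be a sum of terms $\chi_\eta\boxtimes S_a\boxtimes S_b$ with $a\le2$, either all orthogonal or all symplectic. Let $\psi_2$ be the sum of the terms with $a=2$. Put
\begin{equation}\label{e:Sprime}
S'(\psi)=e_{\phi_{\psi_2}}\prod_{\eta=\pm1}\ \prod_{i=1}^{r}U_{\lambda_i}^{\,e_i},\qquad e_i=\begin{cases}(-1)^{r-i}&\text{if the $\lambda_i$ are odd,}\\(-1)^i&\text{if the $\lambda_i$ are even.}\end{cases}
\end{equation}
Here the superscript $e_i$ is a sign, not an exponent.

\begin{proposition}\label{p:four}
Let $\psi$ be a parameter of $G_n$ of good parity, with $\phi_\psi$ thin. There are weakly spherical representations $L_\eps$, indexed by the admissible characters, such that for all $s$
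\[
\ev\big(S'(\psi^+)\otimes S'(\psi^-)\big)=\sum_\eps\eps(s_\psi s)\,L_\eps .
\]
The polynomial $P_{L_\eps}$ is the one in Theorem \ref{t:3}. If the trivial character is admissible, then $L_1=\pi(\phi_\psi,1)$.
\end{proposition}

\begin{proof}
Fix $\eta$. Let $s_i$ be the sign that $s$ assigns to $\lambda_i=2\alpha_i+1$. Let $A_i$ and $B_i$ be given by Lemma \ref{l:AB} for the pair $(\lambda_i,\lambda_{i+1})$. In $S'(\psi^+)S'(\psi^-)$, the part $\lambda_i$ contributes $U_{\lambda_i}^{e_i(s)}$. The sign $e_i(s)$ is determined by the position of $\lambda_i$ among the parts with the same value of $s$.

\emph{Symplectic groups.} The parts are odd. The number $r$ is odd for $\eta=1$ and even for $\eta=-1$. So a gap $i$ is open exactly when $r-i$ is even. We have
\[
e_i(s)=\prod_{k>i}(-s_is_k).
\]
Put $t_i=\prod_{k>i}s_k$. At an open gap $i\geq1$ we get $e_i(s)=t_i$ and $e_{i+1}(s)=-t_i$. These two parts therefore contribute $A_i+t_iB_i$. The last part contributes $y\,T[1,\alpha_r]$. For $\eta=1$, this factor $y$ is cancelled in \eqref{e:evSp}.

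For $\eta=-1$ and $r>0$, the first part remains, and $e_1(s)=-t_0$. The first case of \eqref{e:evSp} occurs exactly when $t_0=1$. By \eqref{e:bSp}, the first part and the remaining factor $y$ together give $\sigma_{-\alpha_1-1}+t_0\sigma_{\alpha_1+1}$. Thus the left side of the proposition is
\begin{equation}\label{e:FSp}
e_{\phi_{\psi_2}}\prod_\eta\Big(T[1,\alpha_r]\prod_{i\ge1\text{ open}}(A_i+t_iB_i)\Big)\cdot(\sigma_{-\alpha_1-1}+t_0\sigma_{\alpha_1+1}).
\end{equation}
The last factor refers to $\eta=-1$. If $r^{-1}=0$, it is replaced by $\sigma_0$ and the bracket for $\eta=-1$ is omitted.

\emph{Orthogonal groups.} The parts are even, and
\[
e_i(s)=-\prod_{k<i}(-s_is_k).
\]
Put $t_i=\prod_{k\le i}s_k$. For $\eta=-1$ we have $e_1(s)=-1$. At an even gap we have $e_i(s)=t_i$ and $e_{i+1}(s)=-t_i$.

For $\eta=1$, the substitution in \eqref{e:evSO} multiplies $e_i(s)$ by $s_i$. At an odd gap the two signs become $-t_i$ and $t_i$. The substitution also multiplies the whole expression by $u(s)$, the product of the signs of $s$ on the summands $1\boxtimes S_2\boxtimes S_b$.

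Since $U_0^\pm=1$, the gap $i=r$ needs no separate treatment. The left side is therefore the part of even degree in $d_1$ of
\begin{equation}\label{e:FSO}
u(s)\,e_{\phi_{\psi_2}}\prod_{\substack{\eta=1\\ i\text{ open}}}(A_i-t_iB_i)\prod_{\substack{\eta=-1\\ i\text{ open}}}(A_i+t_iB_i)\cdot\sigma_{-\lambda_1/2},
\end{equation}
where the last factor refers to $\eta=-1$ and comes from \eqref{e:bSO}.

\emph{The characters.} Expand these products. The terms are indexed by sets $J$ of open gaps, at which the second summand is chosen. The term of $J$ depends on $s$ through the sign function $\eps$ that changes sign exactly at the gaps in $J$. On $\psi_2$, this function has the signs required for admissibility.

A term vanishes if $\lambda_i=\lambda_{i+1}$ for some $i\in J$, because then $B_i=0$. This is exactly the case in which $\eps$ is not constant on isomorphic summands.

For $\Sp_{2n}$, the product of all signs of $\eps$ is always $1$. Also $\eps(s_\psi)=1$, since $s_\psi$ is $-1$ only on $\psi_2$.

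For $\SO_{2n+1}$, let $j$ be the number of gaps in $J$ with $\eta=1$. Then $\eps(s_\psi)=\prod_{i\in J}(-1)^i=(-1)^j$, which is the sign of the term in \eqref{e:FSO}. The product of all signs of $\eps$ is $-1$ raised to the degree of the term in $d_1$. So the terms discarded in \eqref{e:evSO} are those for which $\eps$ is not a character.

The remaining terms are therefore indexed by the admissible characters, and have coefficients $\eps(s_\psi s)$.

\emph{Irreducibility.} Each remaining term is a product of operators $D_x$ and continuants of strings, applied to some $\sigma_\beta$. In the orthogonal case, an odd power of $d_{-1}$ is absorbed by \eqref{e:bSO}. The integer $\beta$ and the lengths of the strings are those of the introduction.

An open gap $i\geq1$ contributes the string $[-\alpha_{i+1},\alpha_i]$ or the string $[\alpha_{i+1}+2,\alpha_i]$. All strings coming from later parts, and their inverses, lie in $[-\alpha_{i+1},\alpha_{i+1}]$. This interval is contained in the first string, and is neither adjacent to nor overlapping with the second. So the strings are strongly in general position.

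For $\eta=-1$ the strings lie in $[-\alpha_1,\alpha_1]$, whereas $\nu_\beta=-q^{\pm(\alpha_1+1)}$. If $r^{-1}=0$, there are no strings with $\eta=-1$. So we have a datum, and by Theorem \ref{t:1} the term is an irreducible class $L_\eps$ with the stated polynomial. For trivial $\eps$ we have $J=\emptyset$, and Theorem \ref{t:2} identifies $L_1$ with $\pi(\phi_\psi,1)$.
\end{proof}

\subsection{The stable characters}

We need two more facts about packets.

\begin{itemize}
\item[(A1)] The representation $\pi(\phi_\psi,1)$ lies in $\Pi_\psi$ and has trivial character \cite[Proposition 7.4.1]{Art}.
\item[(A2)] If $\min(a_j,b_j)=1$ for all $j$, then $\Pi_\psi$ has at most one member with a given character, counting multiplicity. This is a special case of M\oe glin's parameterization; see \cite{Moe} and \cite[\S8]{Xu2}.
\end{itemize}

\begin{proposition}\label{p:stable}
We have $S(\psi)=S'(\psi)$ for every $\psi$ as in \eqref{e:Sprime}.
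\end{proposition}

\begin{proof}
By Lemma \ref{l:tw}, we may assume that only one $\eta$ occurs, and that every summand with $a=2$ has $b=1$. By twisting, we may choose $\eta$ freely. We use induction on the number of summands. Define a parameter $\Psi$ as follows.
\begin{itemize}
\item If $\psi$ is symplectic, take $\eta=-1$ and $\Psi=\psi$, a parameter of an odd orthogonal group.
\item If $\psi$ is orthogonal of odd dimension, take $\eta=1$ and $\Psi=\psi$, a parameter of a symplectic group.
\item If $\psi$ is orthogonal of even dimension, take $\eta=-1$ and $\Psi=1\oplus\psi$, a parameter of a symplectic group.
\end{itemize}

Average over all sign functions $s$ on $\Psi$. By (A1) and (A2), the average of $\Theta_\Psi(s)$ is $\pi(\phi_\Psi,1)$. By Proposition \ref{p:four}, the average of $\ev(S'(\Psi^+)\otimes S'(\Psi^-))$ is the same class. Hence, by \eqref{e:endo},
\[
\sum_s\Big(\ev\big(S(\Psi^+)\otimes S(\Psi^-)\big)-\ev\big(S'(\Psi^+)\otimes S'(\Psi^-)\big)\Big)=0 .
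\]

If $s$ is not constant on $\psi$, its term vanishes, by the induction hypothesis and Lemma \ref{l:tw}(1). If $s$ is constant on $\psi$, its term is $(S(\psi)-S'(\psi))\sigma_0$, with an extra factor $y_1^{-1}$ in the second case. So this class is zero. The injectivity of $f\mapsto f\sigma_0$ finishes the proof.
\end{proof}

\subsection{Proofs of Theorem \ref{t:3} and Corollary \ref{c:4}}

Suppose that $\phi_\psi$ is not thin. Then for every $s$, one of $S(\psi^+)$ and $S(\psi^-)$ is zero. So $\Theta_\psi(s)=0$ by \eqref{e:endo}. Taking $s=s_\psi$ shows that no member of $\Pi_\psi$ is weakly spherical.

Suppose that $\phi_\psi$ is thin. By \eqref{e:endo} and Propositions \ref{p:four} and \ref{p:stable},
\[
\sum_{\pi\in\Pi_\psi}\eps_\pi(s_\psi s)\,\pi=\sum_{\eps\text{ admissible}}\eps(s_\psi s)\,L_\eps\qquad\text{in }\K,
\]
for all $s$. By Fourier inversion, the sum of the members with character $\eps$ equals $L_\eps$ in $\K$ if $\eps$ is admissible, and equals $0$ otherwise. This proves Theorem \ref{t:3}.

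In Corollary \ref{c:4}, the parts of bad parity affect neither weak sphericity nor the canonical quotient. So we may assume good parity. For $\Sp_{2n}$, admissibility reads $\eps_1=1$ and $\eps_{2j}=\eps_{2j+1}$ for all $j$. For $\SO_{2n+1}$, it reads $\eps_{2j-1}=\eps_{2j}$ for all $j$, with $\eps_{r+1}=1$. These conditions describe the characters of the canonical quotient; see \cite[\S\S2.2, 6.3]{GO}.\qed

\end{document}
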